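\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\riem}{\mathrm{Rm}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Vop}{\mathsf V}
\newcommand{\Dop}{\mathsf D}
\newcommand{\Fop}{\mathsf F}
\newcommand{\W}{\mathcal W}

\title[No local collapsing for the $G_2$-Hilbert flow]{No local collapsing for the $G_2$-Hilbert flow under a bound on the Dirac torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

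\begin{document}

\begin{abstract}
Eight of the $49$ components of the torsion of a $G_2$-structure record the action of the Dirac operator on its defining spinor. We prove that these components control the finite time behaviour of the $G_2$-Hilbert flow of Gianniotis--Zacharopoulos. If they stay bounded, or grow somewhat more slowly than the Type I rate, then Perelman's no local collapsing theorem holds, and any finite time singularity is modelled on a complete torsion-free $G_2$-manifold with Euclidean volume growth. Nothing is assumed about the remaining torsion or about the curvature. We also show that the $G_2$-Hilbert functional has compact critical points with non-zero torsion.
\end{abstract}

\maketitle

\section{Introduction}

A $G_2$-structure $\varphi$ on a $7$-manifold $M$ determines a Riemannian metric $g$ and a $2$-tensor $T$, its torsion. When $T=0$, the holonomy of $g$ lies in $G_2$. Several parabolic equations have been designed in the hope of removing the torsion.

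The oldest is the Laplacian flow of closed $G_2$-structures \cite{Bryant}, whose singularities were first studied by Lotay--Wei \cite{LW}. For arbitrary $G_2$-structures, Dwivedi--Gianniotis--Karigiannis \cite{DGK} proved short-time existence for a large family of equations modelled on the Ricci flow. Gianniotis--Zacharopoulos \cite{GZ} then introduced the $G_2$-Hilbert functional
\[
\mathcal F(\varphi)=\int_M \Fop\, d\mu,\qquad \Fop=\frac16\scal-\frac13|T|^2-\frac16(\tr T)^2,
\]
and used its first variation to select two members of this family, $\partial_t\varphi=\hat P(\varphi)$ and $\partial_t\varphi=\tilde P(\varphi)$. We call the first the \emph{$G_2$-Hilbert flow}. Modulo diffeomorphisms, both have the form
\begin{equation}\label{eqn:flow}
\frac{\partial\varphi}{\partial t}=(-\ric+E)\diamond\varphi+(\Div T+Y)\lrcorner\psi,
\end{equation}
where the symmetric $2$-tensor $E$ and the $1$-form $Y$ are quadratic in $T$. The notation is recalled in Section \ref{sec:prelim}.

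To study a singularity by rescaling, one needs a lower bound on the volume of small balls. For the Ricci flow this is Perelman's no local collapsing theorem \cite{Perelman}, and the lack of such a theorem is one of the main difficulties of the subject pointed out in \cite{GZ}. We call a solution on $[0,t_*)$, $t_*<\infty$, \emph{non-collapsed} if there is $\kappa>0$ such that
\begin{equation}\label{eqn:noncollapsed}
r^2\leq t_*-t\ \text{ and }\ \scal\leq r^{-2}\text{ on }B_{g(t)}(x,r)
\quad\Longrightarrow\quad \vol_{g(t)}B_{g(t)}(x,r)\geq\kappa r^7 .
\end{equation}
The available substitute for Perelman's theorem is due to Chen \cite[Sections 4 and 5]{Chen}. For the flows \eqref{eqn:flow} it reads as follows.

\begin{theorem}[Chen]\label{thm:chen}
Let $\varphi(t)$, $t\in[0,t_*)$, be a maximal solution of \eqref{eqn:flow} on a closed manifold, with $t_*<\infty$. If
\[
\int_0^{t_*}(t_*-t)\max_M|T|^4\,dt<\infty,
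\]
then the solution is non-collapsed. If moreover $(t_*-t)\max_M(|\scal|+|T|^2)\to0$, then it has a torsion-free blow-up limit with Euclidean volume growth.
\end{theorem}

We show that for the $G_2$-Hilbert flow it is enough to control the scalar and vector parts of the torsion,
\[
\Dop=(\tr T,\Vop T),\qquad |\Dop|^2=(\tr T)^2+|\Vop T|^2 .
\]
We call $\Dop$ the \emph{Dirac torsion}, since up to constants it is the image under the Dirac operator of the unit spinor defining $\varphi$, see \cite{ACFH}. We say that $E$, and the flow \eqref{eqn:flow}, are \emph{of Dirac type} if $E$ vanishes whenever $\Dop$ does. This property was not among the principles used to derive the $G_2$-Hilbert flow, but the flow has it. Given a solution, we set
\[
\Lambda(t)=\max_{M\times[0,t]}|\Dop|,\qquad
Q(t)=\max_{M\times[0,t]}\left(|\riem|^2+|\nabla T|^2+|T|^4\right)^{1/2}.
\]

\begin{theorem}\label{thm:nlc}
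Let $\varphi(t)$, $t\in[0,t_*)$, $t_*<\infty$, solve the $G_2$-Hilbert flow, or any other flow of Dirac type, on a closed manifold. If
\begin{equation}\label{eqn:dini}
\int_0^{t_*}\sqrt{t_*-t}\;\Lambda(t)^3\,dt<\infty,
\end{equation}
then the solution is non-collapsed.
\end{theorem}

Condition \eqref{eqn:dini} holds if $|\Dop|\leq C(t_*-t)^{-\alpha}$ for some $\alpha<1/2$. Thus, for power rates, we require of eight components of $T$ what Theorem \ref{thm:chen} requires of all $49$. At the logarithmic borderline the two conditions are not comparable.

The Dirac torsion also governs the nature of the singularity, and no hypothesis on the scalar curvature is needed.

\begin{theorem}\label{thm:sing}
Let $\varphi(t)$, $t\in[0,t_*)$, be a maximal solution of \eqref{eqn:flow} on a closed manifold, with $t_*<\infty$. Suppose that $E=c|T|^2g+E_0$, where $c\geq0$ is a constant and $E_0$ is of Dirac type.
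\begin{enumerate}
\item If $(t_*-t)\Lambda(t)^2\to0$ as $t\to t_*$, then
\[
(t_*-t)Q(t)\to\infty\quad\text{and}\quad \max_M\left(|\ric|+|\nabla T|+|T|^2\right)=o(Q(t)).
\]
\item If $c=0$ and \eqref{eqn:dini} holds, then there are $x_k\in M$ and $t_k\to t_*$ such that $(M,Q(t_k)^{3/2}\varphi(t_k),x_k)$ converges smoothly to a complete, non-flat, torsion-free $G_2$-manifold in which every ball of radius $r$ has volume at least $\kappa r^7$.
\end{enumerate}
\end{theorem}

The first assertion applies to both flows of \cite{GZ}. It says that at a Type I singularity, where $(t_*-t)Q(t)$ is bounded, the Dirac torsion must itself blow up at the Type I rate along a sequence of times. The rate is sharp, by the shrinking solutions of Section \ref{sec:examples}. The Laplacian flow behaves differently. There $\Dop$ vanishes identically, and yet there are non-compact shrinking solitons \cite{Lauret,HN}.

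It is shown in \cite{GZ} that a critical point of $\mathcal F$ is torsion free if $\Vop T=0$ or $\scal=0$, and Saavedra \cite{Saavedra} finds only trivial critical points in certain circle-invariant classes. In general the conclusion fails.

\begin{theorem}\label{thm:critical}
For every finite subgroup $\Gamma\subset SU(2)$, the manifold $(S^3/\Gamma)\times T^4$ carries a critical point of $\mathcal F$ which is stationary for both flows of \cite{GZ}. These manifolds admit no torsion-free $G_2$-structure.
\end{theorem}

One extra term removes these fixed points without leaving the class of flows of Dirac type, see Proposition \ref{prop:volume}.

Our results fall short of an unconditional analogue of Perelman's theorem. We do not know whether the $G_2$-Hilbert flow can collapse when \eqref{eqn:dini} fails, nor whether it has a finite time singularity at which \eqref{eqn:dini} holds. We also do not prove Theorem \ref{thm:nlc} for $\tilde P$.

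Theorem \ref{thm:nlc} follows from an entropy inequality proved in Section \ref{sec:entropy}. Along a flow of Dirac type, Perelman's $\W$-functional decreases at a rate of at most $C\tau\Lambda^2\int|T|^2d\nu$, where $\nu$ is the conjugate heat measure. We add to $\W$ the term $b(t)\int\scal\,d\nu$, with $b$ decreasing to zero. The Lichnerowicz formula says that $\int\scal\,d\nu$ equals $-\int|T|^2d\nu$ up to terms involving $\Dop$. Hence $b'$ can be chosen so as to cancel the loss.

The closest earlier work is \cite{Chen}. We use Chen's derivative estimates, and our starting point is his formula for the derivative of $\W$. His method has been carried over to other flows and structures in \cite{Dwivedi,Duthie}. He--Yan \cite{HY} prove pseudolocality on scales that depend on $\sup|\partial_tg+2\ric|$, a quantity that we do not bound. The idea of adding a multiple of the weighted total scalar curvature to Perelman's functionals appears, for the Ricci flow, in work of Li \cite{Li}. Relations between these functionals and the Dirac operator are developed by Baldauf--Ozuch \cite{BO}.

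\section{Preliminaries in $G_2$-geometry}\label{sec:prelim}

We use the conventions of \cite{DGK,GZ}. The symbol $*$ between tensors denotes a linear combination of contractions with $g$, $\varphi$ and the dual $4$-form $\psi$, with constant coefficients.

\subsection{Torsion and curvature}
The torsion is defined by $\nabla_i\varphi_{jkl}=T_{im}\psi_{mjkl}$. We write $(\Vop T)_k=T_{ij}\varphi_{ijk}$, $(\Div T)_j=\nabla_iT_{ij}$ and $(A\circ B)_{ij}=A_{ip}B_{pj}$. By \cite[Subsection 2.3]{GZ}, the Ricci tensor is the sum of a term linear in $\nabla T$ and a term quadratic in $T$, and
\begin{equation}\label{eqn:lich}
\scal+|T|^2=|\Dop|^2-2\Div\Vop T .
\end{equation}
This is the Lichnerowicz formula for the defining spinor.

For a symmetric $2$-tensor $h$, let $(h\diamond\varphi)_{ijk}=h_{ip}\varphi_{pjk}+h_{jp}\varphi_{ipk}+h_{kp}\varphi_{ijp}$. If $\partial_t\varphi=h\diamond\varphi+X\lrcorner\psi$, then by \cite[Subsection 2.4]{GZ}
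\begin{equation}\label{eqn:variation}
\partial_tg=2h,\qquad \partial_tT_{ij}=\nabla_ah_{bi}\varphi_{abj}+\nabla_iX_j+T*h+T*X .
\end{equation}
Along \eqref{eqn:flow} we have $h=-\ric+E$. The standard variation formula for the scalar curvature and the contracted Bianchi identity then give
\begin{equation}\label{eqn:scal}
(\partial_t-\Delta)\scal=2|\ric|^2+2\left(\Div\Div E-\Delta\tr E-\langle\ric,E\rangle\right).
\end{equation}

\subsection{Flows of Dirac type}
In \eqref{eqn:flow}, $E$ and $Y$ are always fixed $G_2$-equivariant homogeneous quadratic functions of $T$. The equation is therefore invariant under the rescaling $\varphi\mapsto\sigma^3\varphi$, $t\mapsto\sigma^2t$. On a closed manifold it has a unique short-time solution for any initial $G_2$-structure \cite[Theorem 6.76]{DGK}.

\begin{definition}
The tensor $E$ is of Dirac type if it vanishes whenever $\Dop=0$. Equivalently, there is a constant $K$ such that
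\begin{equation}\label{eqn:K}
|E|\leq K|\Dop||T| .
\end{equation}
\end{definition}

The operators of \cite{GZ} are $\hat P=\hat P_1\diamond\varphi+P_2\lrcorner\psi$ and $\tilde P=\tilde P_1\diamond\varphi+P_2\lrcorner\psi$, where
\begin{equation}\label{eqn:P}
\begin{aligned}
\hat P_1&=-\ric-\tfrac13\mathcal L_{\Vop T}g+\hat E,\qquad
\hat E=\tr T\,T_\sym-\tfrac23\left(T\circ(\Vop T\lrcorner\varphi)\right)_\sym,\\
\tilde P_1&=\hat P_1+\tfrac13\left(|T|^2-\tfrac13|\Vop T|^2\right)g,\\
P_2&=\tfrac23\Div T+\tfrac13\nabla\tr T+\tfrac13\tr T\,\Vop T .
\end{aligned}
\end{equation}
By \cite[Section 4]{GZ}, the first variation of $\mathcal F$ is
\begin{equation}\label{eqn:first_var}
D_\varphi\mathcal F(h\diamond\varphi+X\lrcorner\psi)=\int_M\langle\hat P_1+\Fop g,h\rangle+\langle P_2,X\rangle\,d\mu .
\end{equation}

Pulling back by the diffeomorphisms generated by $\frac23\Vop T$ brings both flows to the form \eqref{eqn:flow}, see \cite[Subsection 4.4]{GZ}. This affects neither the hypotheses nor the conclusions of our theorems. The $G_2$-Hilbert flow then has $E=\hat E$, which is visibly of Dirac type. The flow of $\tilde P$ has the form allowed in Theorem \ref{thm:sing}, with $c=\frac13$.

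\begin{proposition}\label{prop:volume}
The flow \eqref{eqn:flow} with $E=\hat E+\frac13\Vop T\otimes\Vop T$, and with $Y$ as for the $G_2$-Hilbert flow, is of Dirac type. On a closed manifold it satisfies
\[
\frac{d}{dt}\vol(M)=\int_M|T|^2d\mu .
\]
In particular, its stationary points are exactly the torsion-free $G_2$-structures.
\end{proposition}

\begin{proof}
The first claim is clear. Since $\tr(T\circ(\Vop T\lrcorner\varphi))=-|\Vop T|^2$, we have $\tr E=|\Dop|^2$. Hence $\tr h=|\Dop|^2-\scal=|T|^2+2\Div\Vop T$, by \eqref{eqn:lich}. Integrating gives the formula. Conversely, $T=0$ implies $\ric=0$, so torsion-free structures are stationary.
\end{proof}

\subsection{Derivative estimates}
By \eqref{eqn:variation} and the computation of $\Delta T$ in \cite[Subsection 2.5]{GZ}, along \eqref{eqn:flow} we have
\[
(\partial_t-\Delta)T=\riem*T+T*\nabla T+T*T*T .
\]
So these flows are ``reasonable'' in the sense of \cite{Chen}, and the following holds.

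\begin{proposition}[Theorems 2.1 and 5.1 in \cite{Chen}]\label{prop:shi}
Consider a solution of \eqref{eqn:flow} on a closed manifold.
\begin{enumerate}
\item If $t\geq1$ and $Q(t)\leq1$, then $|\nabla^k\riem|+|\nabla^{k+1}T|\leq C_k$ at time $t$, where $C_k$ depends only on $k$ and on the coefficients of $E$ and $Y$.
\item If the maximal existence time $t_*$ is finite, then $Q(t)\geq c_0(t_*-t)^{-1}$ for $t$ near $t_*$, for some $c_0>0$.
\end{enumerate}
\end{proposition}

We will also use that every tensor $F$ on a closed Riemannian $7$-manifold satisfies
\begin{equation}\label{eqn:interpolation}
\max|\nabla F|^2\leq C\max|F|\,\max|\nabla^2F|,
\end{equation}
with $C$ an absolute constant. Indeed, Taylor's formula along a unit speed geodesic $\gamma$ gives $\ell|\nabla_{\dot\gamma}F|\leq2\max|F|+\frac{\ell^2}{2}\max|\nabla^2F|$ for every $\ell>0$, and we optimize in $\ell$.

\section{An entropy for flows of Dirac type}\label{sec:entropy}

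Let $M$ be closed. For $\tau>0$ and a function $f$ such that $d\nu=(4\pi\tau)^{-7/2}e^{-f}d\mu$ is a probability measure, Perelman's functional is
\[
\W(g,f,\tau)=\int_M\left(\tau(\scal+|\nabla f|^2)+f-7\right)d\nu .
\]
Its infimum over such $f$ is denoted by $\boldsymbol\mu(g,\tau)$. The main estimate of the paper is the following.

\begin{theorem}\label{thm:entropy}
For every $K$ there are constants $A\geq1$ and $C$ with the following property. Let $\varphi(t)$ be a solution of \eqref{eqn:flow} on $[0,t_0]$, where $E$ satisfies \eqref{eqn:K}. Let $0\leq t_1<t_0$, $r>0$ and $\tau(t)=t_0+r^2-t$. If $A\tau\Lambda^2\leq1$ on $[t_1,t_0]$, then
\[
\boldsymbol\mu(g(t_0),r^2)\geq\boldsymbol\mu(g(t_1),\tau(t_1))-\tau(t_1)\max_M\scal_-(t_1)-C\int_{t_1}^{t_0}\sqrt\tau\,\Lambda^3\,dt,
\]
where $\scal_-=\max(-\scal,0)$.
\end{theorem}

\subsection{Weighted estimates}
Fix any smooth $f(t_0)$ which is normalized with respect to $g(t_0)$ and $\tau=r^2$. Solve the conjugate heat equation
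\[
\partial_tu=-\Delta u+(\scal-\tr E)u,\qquad u=(4\pi\tau)^{-7/2}e^{-f},
\]
backwards in time. Then $u>0$, $d\nu=u\,d\mu$ is a probability measure at every time, and
\begin{equation}\label{eqn:parts}
\frac{d}{dt}\int_M\phi\,d\nu=\int_M(\partial_t-\Delta)\phi\,d\nu,\qquad
\int_M\Div Z\,d\nu=\int_M\langle Z,\nabla f\rangle\,d\nu,
\end{equation}
for every function $\phi$ and vector field $Z$. We write $\|\cdot\|$ for the norm of $L^2(d\nu)$, and set
\[
S=\ric+\nabla^2f-\frac{g}{2\tau},\qquad m(t)=\int_M\scal\,d\nu .
\]

\begin{lemma}\label{lemma:W}
We have $\W'\geq2\tau\|S\|^2-2\tau\|S\|\|E\|$.
\end{lemma}

\begin{proof}
For a variation $(\dot g,\dot f,\dot\tau)$ that fixes $\nu$, Perelman's formula reads
\[
\dot\W=\int_M\langle\dot\tau g-\tau\dot g,S\rangle\,d\nu,
\]
see \cite[Section 12]{KL}. Pulling back by the flow of $-\nabla f$ makes $\nu$ independent of time, and leaves $\W$ unchanged. Then $\dot g=-2(\ric+\nabla^2f-E)$ and $\dot\tau=-1$. Therefore $\W'=2\tau\int\langle S-E,S\rangle\,d\nu$, as in \cite[Section 3]{Chen}.
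\end{proof}

The evolution of $m$ involves second derivatives of $E$. The next lemma moves them onto $f$.

\begin{lemma}\label{lemma:m}
We have $m'\geq-500\|E\|\left(\|E\|+\|S\|+\tau^{-1}\right)$.
\end{lemma}

\begin{proof}
Since $\nabla^2u=u(df\otimes df-\nabla^2f)$, equations \eqref{eqn:scal} and \eqref{eqn:parts} and two integrations by parts give
\begin{equation}\label{eqn:mprime}
m'=2\|\ric\|^2-2\int_M\langle\ric,E\rangle\,d\nu+2\int_M\langle E-(\tr E)g,\,df\otimes df-\nabla^2f\rangle\,d\nu .
\end{equation}
Applying \eqref{eqn:parts} to $Z=|\nabla f|^2\nabla f$, we obtain
\[
\int_M|\nabla f|^4d\nu=\int_M\langle|\nabla f|^2g+2\,df\otimes df,\nabla^2f\rangle\,d\nu\leq\sqrt{15}\,\big\||\nabla f|^2\big\|\,\|\nabla^2f\| .
\]
Hence $\|df\otimes df-\nabla^2f\|\leq5\|\nabla^2f\|$. Moreover,
\[
|E-(\tr E)g|\leq6|E|\quad\text{and}\quad\|\nabla^2f\|\leq\|S\|+\|\ric\|+\frac{\sqrt7}{2\tau}.
\]
Substituting into \eqref{eqn:mprime},
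\[
m'\geq2\|\ric\|^2-62\|E\|\|\ric\|-60\|E\|\|S\|-80\|E\|\tau^{-1}.
\]
The sum of the first two terms is at least $-500\|E\|^2$, and the lemma follows.
\end{proof}

So far we have used only the evolution of the metric. The $G_2$-structure enters through the following lemma, which bounds the full torsion.

\begin{lemma}\label{lemma:torsion}
We have $-m\geq\frac12\|T\|^2-9\Lambda\left(\Lambda+\|S\|^{1/2}+\tau^{-1/2}\right)$.
\end{lemma}

\begin{proof}
Integrating \eqref{eqn:lich} against $\nu$ and using \eqref{eqn:parts}, we find
\begin{equation}\label{eqn:two_sided}
-2\Lambda\|\nabla f\|\leq m+\|T\|^2\leq\Lambda^2+2\Lambda\|\nabla f\| .
\end{equation}
By \eqref{eqn:parts} with $Z=\nabla f$, and the left inequality in \eqref{eqn:two_sided},
\[
\|\nabla f\|^2=\int_M\Delta f\,d\nu=\int_M\tr S\,d\nu+\frac{7}{2\tau}-m\leq\sqrt7\|S\|+\frac{7}{2\tau}+\|T\|^2+2\Lambda\|\nabla f\| .
\]
Since $2\Lambda\|\nabla f\|\leq\frac12\|\nabla f\|^2+2\Lambda^2$, it follows that
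\[
\|\nabla f\|^2\leq2\sqrt7\|S\|+7\tau^{-1}+2\|T\|^2+4\Lambda^2 .
\]
Taking square roots and using $2\sqrt2\Lambda\|T\|\leq\frac12\|T\|^2+4\Lambda^2$, we obtain
\[
2\Lambda\|\nabla f\|\leq5\Lambda\|S\|^{1/2}+6\Lambda\tau^{-1/2}+\frac12\|T\|^2+8\Lambda^2 .
\]
Inserting this into the right inequality in \eqref{eqn:two_sided} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:entropy}}
Let $b(t)$ be any function with $0\leq b\leq\tau$. By Lemmas \ref{lemma:W} and \ref{lemma:m} and Young's inequality, there is an absolute constant $C_1$ such that
\begin{equation}\label{eqn:loss}
\begin{aligned}
\W'+bm'&\geq2\tau\|S\|^2-502\,\tau\|S\|\|E\|-500\,\tau\|E\|^2-500\,b\tau^{-1}\|E\|\\
&\geq\tau\|S\|^2-C_1\tau\|E\|^2-b^2\tau^{-3}\\
&\geq\tau\|S\|^2-C_1K^2\tau\Lambda^2\|T\|^2-b^2\tau^{-3}.
\end{aligned}
\end{equation}
The last step uses \eqref{eqn:K}. We now choose
\[
A=2C_1K^2+1,\qquad b(t)=A\int_t^{t_0}\tau(s)\Lambda(s)^2\,ds .
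\]
The hypothesis $A\tau\Lambda^2\leq1$ gives $0\leq b\leq t_0-t\leq\tau$ on $[t_1,t_0]$, so \eqref{eqn:loss} applies. Since $b'=-A\tau\Lambda^2$, Lemma \ref{lemma:torsion} gives
\begin{equation}\label{eqn:gain}
b'm\geq\frac A2\tau\Lambda^2\|T\|^2-9A\tau\Lambda^3\left(\Lambda+\|S\|^{1/2}+\tau^{-1/2}\right).
\end{equation}
When we add \eqref{eqn:loss} and \eqref{eqn:gain}, the coefficient of $\|T\|^2$ is non-negative. From now on $C$ denotes a constant that depends only on $K$. Young's inequality gives $9A\Lambda^3\|S\|^{1/2}\leq\frac12\|S\|^2+C\Lambda^4$, and $\tau\Lambda^4\leq\sqrt\tau\Lambda^3$ because $\tau\Lambda^2\leq1$. Therefore
\begin{equation}\label{eqn:monotonicity}
\frac{d}{dt}\left(\W+bm\right)\geq\frac\tau2\|S\|^2-b^2\tau^{-3}-C\sqrt\tau\,\Lambda^3 .
\end{equation}

It remains to integrate $b^2\tau^{-3}$. By the Cauchy--Schwarz inequality, $b(t)^2\leq A^2\tau(t)\int_t^{t_0}\tau^2\Lambda^4ds$. Since $\int_{t_1}^s\tau^{-2}dt\leq\tau(s)^{-1}$, exchanging the order of integration gives
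\[
\int_{t_1}^{t_0}b^2\tau^{-3}dt\leq A^2\int_{t_1}^{t_0}\tau\Lambda^4ds\leq A^2\int_{t_1}^{t_0}\sqrt\tau\,\Lambda^3ds .
\]
Integrating \eqref{eqn:monotonicity}, and using $b(t_0)=0$, we conclude that
\[
\W(t_0)\geq\W(t_1)+b(t_1)m(t_1)-C\int_{t_1}^{t_0}\sqrt\tau\,\Lambda^3dt .
\]
Here $\W(t_1)\geq\boldsymbol\mu(g(t_1),\tau(t_1))$ and $b(t_1)m(t_1)\geq-\tau(t_1)\max_M\scal_-(t_1)$. Taking the infimum over $f(t_0)$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:nlc}}
Since $\Lambda$ is non-decreasing,
\[
\frac23(t_*-t)^{3/2}\Lambda(t)^3\leq\int_t^{t_*}\sqrt{t_*-s}\,\Lambda(s)^3ds .
\]
Thus \eqref{eqn:dini} implies
\begin{equation}\label{eqn:subcritical}
(t_*-t)\Lambda(t)^2\to0\quad\text{as }t\to t_* .
\end{equation}
Choose $t_1<t_*$ such that $A(t_*-t)\Lambda(t)^2\leq1$ for $t\geq t_1$, and let $t_2=\frac12(t_1+t_*)$. On $[0,t_2]$ the metrics form a compact family, so \eqref{eqn:noncollapsed} holds there for some $\kappa>0$.

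Now let $t_0\in[t_2,t_*)$ and $r^2\leq t_*-t_0$. Then $\tau(t)\leq t_*-t$, so Theorem \ref{thm:entropy} applies. Moreover, $\tau(t_1)$ lies in the compact interval $[t_2-t_1,t_*-t_1]$, on which $\boldsymbol\mu(g(t_1),\cdot)$ is bounded below. Hence there is a constant $B$, independent of $t_0$ and $r$, such that
\[
\boldsymbol\mu(g(t_0),r^2)\geq-B .
\]

The rest is Perelman's argument, see \cite[Section 13]{KL} or \cite[Section 4]{Chen}. Suppose that $\scal\leq r^{-2}$ on $B_{g(t_0)}(x,r)$, and let $V(\rho)$ be the volume of the concentric ball of radius $\rho\leq r$. Testing $\W$ with a cut-off function gives
\[
-B\leq\boldsymbol\mu(g(t_0),\rho^2)\leq\log\frac{V(\rho)}{\rho^7}+C_2\frac{V(\rho)}{V(\rho/2)},
\]
where $C_2$ is an absolute constant. Let $\rho=2^{-k}r$, where $k\geq0$ is the least integer for which $V(\rho)\leq2^8V(\rho/2)$. It exists because $V(\rho)/V(\rho/2)\to2^7$ as $\rho\to0$. By the minimality of $k$,
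\[
r^{-7}V(r)\geq\rho^{-7}V(\rho)\geq\exp(-B-2^8C_2).
\]
This proves \eqref{eqn:noncollapsed}. \qed

\section{Finite time singularities}

In this section we prove Theorem \ref{thm:sing}. At the scale of the largest curvature the Dirac torsion is negligible, so \eqref{eqn:lich} forces $\scal\approx-|T|^2$. On the other hand, the maximum principle forces $\scal$ to be almost non-negative.

\subsection{The torsion is small at the curvature scale}

\begin{proposition}\label{prop:small}
In the setting of Theorem \ref{thm:sing}, suppose that $(t_*-t)\Lambda(t)^2\to0$. Then, for every $k\geq0$,
\[
\max_M|\nabla^kT|(t)=o\big(Q(t)^{(k+1)/2}\big)\quad\text{as }t\to t_* .
\]
\end{proposition}

\begin{proof}
For $t$ close to $t_*$, rescale the solution on $[0,t]$ so that $Q(t)$ becomes $1$. The rescaled solution is defined for times $s\in[0,L]$, where $L=tQ(t)$. By Proposition \ref{prop:shi}(2), as $t\to t_*$ we have $L\to\infty$, and the rescaled Dirac torsion satisfies
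\[
|\Dop|^2\leq\frac{\Lambda(t)^2}{Q(t)}\leq c_0^{-1}(t_*-t)\Lambda(t)^2\to0 .
\]
By Proposition \ref{prop:shi}(1), each covariant derivative of $\riem$ and $T$ is bounded on $M\times[1,L]$, independently of $t$. The same is then true of $\varphi$ and $\psi$.

Below, $o(1)$ denotes a tensor which tends to zero uniformly on $M\times[1,L]$ as $t\to t_*$, together with each of its covariant derivatives. Repeated use of \eqref{eqn:interpolation} shows that $\Dop=o(1)$ and $E_0=o(1)$. By \eqref{eqn:lich},
\begin{equation}\label{eqn:T_scal}
|T|^2=-\scal+o(1),
\end{equation}
and so $E=-c\,\scal\,g+o(1)$. Substituting into \eqref{eqn:scal}, we obtain
\begin{align*}
\partial_s\scal&=(1+12c)\Delta\scal+2|\ric|^2+2c\,\scal^2+o(1)\\
&\geq(1+12c)\Delta\scal+\frac27\scal^2-\theta^2,
\end{align*}
where $\theta>0$ is a constant that tends to zero as $t\to t_*$.

The function $y(s)=-\frac{7}{2(s-1)}-2\theta$ satisfies $y'\leq\frac27y^2-\theta^2$, and tends to $-\infty$ as $s\to1^+$. By the maximum principle, $\scal\geq y(L)$ at time $L$. Since $y(L)\to0$, equation \eqref{eqn:T_scal} shows that $\max_M|T|\to0$ at time $L$. By \eqref{eqn:interpolation}, the same holds for every $\nabla^kT$. Scaling back proves the proposition.
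\end{proof}

\subsection{Proof of Theorem \ref{thm:sing}}
Write the flow as $\partial_t\varphi=h\diamond\varphi+X\lrcorner\psi$. Each of $\ric$, $h$ and $X$ is the sum of a term linear in $\nabla T$ and a term quadratic in $T$. Hence Proposition \ref{prop:small} gives
\[
|\nabla^k\ric|+|\nabla^kh|+|\nabla^kX|=o\big(Q^{1+k/2}\big),
\]
uniformly on $M$. Together with Proposition \ref{prop:small}, this proves the second claim in (1).

Let $q=|\riem|^2+|\nabla T|^2+|T|^4$. We have $\partial_t\riem=\nabla^2h+\riem*h$, schematically, and the variation of the Levi-Civita connection is linear in $\nabla h$. With \eqref{eqn:variation}, it follows that $|\partial_tq|=o(Q^3)$ uniformly on $M$. The function $Q^2$ is the running maximum of $q$. It is therefore locally Lipschitz, with $0\leq(Q^2)'\leq\max_M|\partial_tq|$ almost everywhere. Thus $(1/Q)'=o(1)$. Since $1/Q\to0$, integrating from $t$ to $t_*$ gives $1/Q(t)=o(t_*-t)$. This completes the proof of (1).

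Now assume that $c=0$ and that \eqref{eqn:dini} holds. By \eqref{eqn:subcritical}, assertion (1) and Proposition \ref{prop:small} apply. Since $Q\to\infty$, there are $t_k\to t_*$ and $x_k\in M$ with $q(x_k,t_k)=Q(t_k)^2$. Let $\varphi_k=Q(t_k)^{3/2}\varphi(t_k)$. These structures have uniform bounds on the curvature and on each of its derivatives, by Proposition \ref{prop:shi}. Their torsion tends to zero with all derivatives. In particular, $|\riem|(x_k)\to1$.

Fix $\rho>0$ and put $r=\rho\,Q(t_k)^{-1/2}$. By (1), for large $k$ we have $r^2\leq t_*-t_k$, and $\scal(t_k)\leq r^{-2}$ on all of $M$. By Theorem \ref{thm:nlc}, every ball of radius $\rho$ in the metric of $\varphi_k$ has volume at least $\kappa\rho^7$.

Taking $\rho=1$, we obtain a uniform lower bound on the injectivity radius \cite{CGT}. By the smooth Cheeger--Gromov compactness theorem \cite{Hamilton}, a subsequence of the pointed metrics converges to a complete limit. All covariant derivatives of $\varphi_k$ are bounded, so after passing to a further subsequence these forms converge to a $G_2$-structure inducing the limit metric. The limit is torsion free and has $|\riem|=1$ at its base point. The volume bound passes to the limit for every $\rho$. \qed

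\section{Critical points and shrinking solutions}\label{sec:examples}

\subsection{Products of spheres and tori}
Let $\varphi_0$ be the standard $G_2$-structure on $\mathbb R^7$, and let $\mathbb R^7=H\oplus V$ be an orthogonal splitting with $\dim V=n+1$. Denote by $\pi$ the projection onto $V$, and by $y$ the position vector in $V$. On $H\times(V\setminus\{0\})$ we define
\begin{equation}\label{eqn:ansatz}
\varphi=(\mathrm{id}_H\oplus e^w\mathrm{id}_V)^*\varphi_0,\qquad w=-\log|y|,
\end{equation}
where the pull-back is taken pointwise. The induced metric is the product $g_H+dw^2+g_{S^n}$, and $\xi=\nabla w$ is a parallel unit vector field. The form $\varphi$ is invariant under translations of $H$ and dilations of $V$, so it descends to $S^n\times T^{7-n}$.

\begin{proposition}\label{prop:products}
The $G_2$-structure \eqref{eqn:ansatz} satisfies $\tr T=0$, $\Vop T=n\xi$, $|T|^2=n$, and
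\[
\hat P_1=\left(1-\frac n3\right)g_{S^n},\qquad P_2=0,\qquad \Fop=\frac{n(n-3)}{6}.
\]
\end{proposition}

\begin{proof}
Rescaling the standard frame gives an orthonormal frame in which $\varphi$ has constant coefficients. In this frame, the Levi-Civita connection form evaluated on $X$ is the skew-symmetric endomorphism
\[
Z\mapsto\langle\xi,Z\rangle\pi X-\langle\pi X,Z\rangle\xi .
\]
Hence $T(X,\cdot)$ is a bilinear function of $\xi$ and $\pi X$ which does not depend on the choice of $V$. When $V=\mathbb R^7$, the formula for the torsion under a conformal change \cite[Proposition 2.156]{DGK} identifies this function as $\varphi(\xi,X,\cdot)$. In general, therefore,
\[
T(X,Z)=\varphi(\xi,\pi X,Z)=\langle\xi\times\pi X,Z\rangle,
\]
where $\times$ is the cross product of $\varphi$.

Let $X_1,\dots,X_n$ be an orthonormal frame of $S^n$. Recall that $a\times(a\times b)=-b$ for orthonormal $a,b$, and that $\psi(a\times b,a,b,\cdot)=0$. We obtain $\tr T=0$, $|T|^2=n$ and
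\begin{align*}
\Vop T&=\sum_iX_i\times(\xi\times X_i)=n\xi,\\
(T\circ(\Vop T\lrcorner\varphi))(X,Z)&=n\langle\xi\times(\xi\times\pi X),Z\rangle=-n\,g_{S^n}(X,Z),\\
\Div T&=\sum_i(\nabla_{X_i}\varphi)(\xi,X_i,\cdot)=\sum_i\psi(\xi\times X_i,\xi,X_i,\cdot)=0 .
\end{align*}
The last line uses that $\xi$ and $\pi$ are parallel. Finally, $\ric=(n-1)g_{S^n}$ and $\mathcal L_{\Vop T}g=0$. Substituting into \eqref{eqn:P} and into the definition of $\Fop$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:critical}}
Take $n=3$. By Proposition \ref{prop:products}, $\hat P_1$, $P_2$, $\Fop$ and $|T|^2-\frac13|\Vop T|^2$ all vanish. By \eqref{eqn:P} and \eqref{eqn:first_var}, $\varphi$ is stationary for both flows and critical for $\mathcal F$, although $|T|^2=3$.

Choose $H$ to be an associative $3$-plane. The subgroup $SU(2)\subset G_2$ that fixes $H$ pointwise preserves $\varphi$ and acts freely on $S^3\subset V$. So $\varphi$ descends to $(S^3/\Gamma)\times T^4$.

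A torsion-free structure on this manifold would induce a Ricci-flat metric. By the Cheeger--Gromoll theorem \cite{CG}, the universal cover $S^3\times\mathbb R^4$ would split isometrically as $\mathbb R^4$ times a closed simply connected Ricci-flat $3$-manifold. No such $3$-manifold exists. \qed

\begin{remark}
For $\Gamma$ trivial, this structure is the product of a Hopf surface with a flat $3$-torus. Such products are familiar from the theory of strong $G_2$-structures with torsion, which is surveyed in \cite{FF}. The new point is that they are critical for $\mathcal F$.
\end{remark}

\subsection{Type I singularities}
Let $n\in\{4,5,6\}$, and let $\varphi_\rho$ be obtained from \eqref{eqn:ansatz} by scaling the directions tangent to $S^n$ by a factor $\rho$. After rescaling the flat coordinates, $\varphi_\rho$ is locally isomorphic to $\rho^3\varphi$. Since $\hat P_1$ is scale invariant, Proposition \ref{prop:products} shows that $\varphi_{\rho(t)}$ solves the $G_2$-Hilbert flow on $S^n\times T^{7-n}$ when
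\[
\rho(t)^2=1-\frac23(n-3)t .
\]
This solution has a Type I singularity at $t_*=\frac{3}{2(n-3)}$, and
\[
(t_*-t)|\Dop|^2=\frac{3n^2}{2(n-3)} .
\]
Thus the hypothesis $(t_*-t)\Lambda^2\to0$ in Theorem \ref{thm:sing}(1) cannot be weakened to boundedness.

\end{document}
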